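# The Künneth formula for irregular Hodge filtrations in every characteristic and at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Yu proved a Künneth formula for the irregular Hodge filtration on twisted de Rham and Higgs cohomology over $\mathbb C$. They also showed that it fails for the fibre at infinity of the Kontsevich bundle. We prove the formula over every field, for non-degenerate compactifications with arbitrary pole orders, and at the level of complexes over every noetherian ring. We then prove the correct formula at infinity and compute the failure of the naive one exactly. In characteristic $p$ this computation rests on a Deligne–Illusie theorem for non-reduced pole divisors, which we also prove.

## 1. Introduction

### 1.1. Setting

Let $A$ be a noetherian ring. A *datum* $\mathcal X=(X,D,P,f)$ over $A$ consists of a smooth proper $A$-scheme $X$, a relative simple normal crossing divisor $D=\sum D_i$, a divisor $P=\sum e_iD_i$ with $e_i\in\mathbb Z_{\ge0}$, and a section $f\in H^0(X,\mathcal O(P))$. Put $V=X\setminus|P|$ and $D_V=D\cap V$. We call $\mathcal X$ a compactification of $(V,D_V,f)$.

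The datum is *clean* if $df$, as a section of $\Omega^1_{X/A}(\log D)(P)$, vanishes at no point of $|P|$. The word is borrowed from Kato [Ka]. Over $\mathbb C$, the non-degenerate compactifications of [CY] with simple normal crossing boundary are clean. In characteristic $p$ the $e_i$ may be divisible by $p$.

For $\mu\in\mathbb Q$, put $\Omega^i(\mu)=\Omega^i_{X/A}(\log D)(\lfloor\mu P\rfloor)$ if $\mu\ge0$, and $\Omega^i(\mu)=0$ otherwise. For $c\in A$ and $\lambda\in\mathbb Q$, put
$$\nabla_c=c\,d+df,\qquad F_c^\lambda=(\Omega^\bullet(\bullet-\lambda),\nabla_c),\qquad H_c^m(\mathcal X)=H^m\big(V,(\Omega^\bullet_V(\log D_V),\nabla_c)\big).$$
The *irregular Hodge filtration* $F^\lambda H^m_c(\mathcal X)$ of Yu [Yu] is the image of $H^m(X,F_c^\lambda)$. Over $\mathbb C$, the values $c=1$ and $c=0$ give the filtered de Rham and Higgs cohomologies of $(X\setminus D,f)$ studied in [CY].

For rational $\alpha\in[0,1)$, the Kontsevich sheaves are
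$$\Omega_f^i(\alpha)=\{\omega\in\Omega^i(\alpha):df\wedge\omega\in\Omega^{i+1}(\alpha)\}.$$
The fibre at infinity is $H^m_{d,\alpha}(\mathcal X)=H^m(X,(\Omega_f^\bullet(\alpha),d))$.

### 1.2. Previous results

Chen and Yu [CY, Theorem 1] proved the filtered Künneth formula over $\mathbb C$. Their proof uses the $E_1$-degeneration theorem of Esnault, Sabbah and Yu [ESY]. In [CY, §4] they showed that the cup product on $H_{d,0}$ is zero for $x_1^2+x_2^2$, so the naive formula fails at infinity.

Sabbah and Yu [Sa, Theorem 3.39] extended the formula to exponentially twisted Hodge modules. Mochizuki [Mo] proved compatibility with external products for rescalable twistor $\mathcal D$-modules. These results use complex Hodge theory. The recent work on stacks [W] and on irregular Hodge numbers [QZ] is also in characteristic zero.

In characteristic $p$, Kontsevich applied the Deligne–Illusie method to $(\Omega_f^\bullet(0),d)$ when $f$ is a morphism to $\mathbb P^1$ and $P$ is *reduced*; see [ESY, Appendix D] and [KKP]. The introduction of [ESY] points out this restriction of the method. Zhang [Z] allows coefficients and exponential twists, with Kontsevich complexes still attached to semistable families. Ogus and Vologodsky [OV, Theorem 4.22] compare the unfiltered de Rham and Higgs cohomologies of a proper function by reduction modulo $p$.

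### 1.3. New results

**Theorem 1.** *Let $k$ be any field and $c\in k$.*

*(a) For a clean datum $\mathcal X$ over $k$, the filtration on $H_c^m(\mathcal X)$ depends only on $(V,D_V,f)$.*

*(b) Let $\mathcal X_1,\mathcal X_2$ be clean. Then $V_1\times V_2$, with the product boundary and the function $f_1+f_2$, has a clean compactification. For every such compactification $\mathcal X$, the cup product*
$$\bigoplus_{i+j=m}H_c^i(\mathcal X_1)\otimes H_c^j(\mathcal X_2)\longrightarrow H_c^m(\mathcal X)$$
*is an isomorphism of filtered spaces.*

For $k=\mathbb C$ this recovers the main theorem of [CY]. There is no assumption on the characteristic, on liftability, or on resolution of singularities. The degeneration used in [CY] is false in this generality, already for $f=0$ [Mu].

Part (b) comes from a statement about complexes. Put
$$\Lambda=A[t^\mu:\mu\in\mathbb Q_{\ge0}],\qquad B=\Lambda[u],\qquad \mathcal K^i=\bigoplus_{\mu\ge0}\Omega^i(\mu)\,t^\mu[u].$$
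Give $\mathcal K$ the differential $u\,d+t\,df$. If $\omega$ is an $i$-form, give $\omega t^\mu u^l$ the degree $\mu+l-i$. Then $K(\mathcal X)=R\Gamma(X,\mathcal K)$ is a complex of graded $B$-modules. In §3 we construct a *product datum* of any two data by blowing up $X_1\times X_2$.

**Theorem 2.** *Let $\mathcal X_1,\mathcal X_2$ be data over a noetherian ring $A$, not necessarily clean, and let $\mathcal X$ be a product datum. The cup product is an isomorphism*
$$K(\mathcal X_1)\otimes^L_BK(\mathcal X_2)\xrightarrow{\ \sim\ }K(\mathcal X)$$
*in the derived category of graded $B$-modules.*

Setting $u=ct$ gives a Künneth formula for the filtered complexes over $A$. Setting $u=1$, $t=0$ gives the formula at infinity. To compute with the latter we need degeneration.

Say that a clean datum over a field *satisfies* $(E_1)$ if, for every $\alpha$, the spectral sequence
$$E_1^{ij}=H^j(X,\Omega^i_f(\alpha))[u,t]\ \Longrightarrow\ H^{i+j}\big(X,(\Omega_f^\bullet(\alpha)[u,t],\,u\,d+t\,df)\big)\tag{1}$$
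degenerates at $E_1$. This implies that the maps $H^m(X,F_c^\lambda)\to H_c^m(\mathcal X)$ are injective, and that all the spaces $H^m_c$ and $H^m_{d,\alpha}$ have the same dimension (§6). Let $\mathrm{Fr}$ denote the absolute Frobenius.

**Theorem 3.** *Let $\mathcal X$ be a clean datum over a perfect field $k$ of characteristic $p$ which lifts to a datum over $W_2(k)$. For each rational $\beta\in[0,1)$ there is an isomorphism in $D(\mathcal O_X)$*
$$\bigoplus_{j=0}^{p-1}\ \bigoplus_{i<p}\Omega_f^i\Big(\frac{\beta+j}{p}\Big)[-i]\ \simeq\ \tau_{<p}\,\mathrm{Fr}_*\big(\Omega_f^\bullet(\beta)[t]/(t^p),\ d+t\,df\big).\tag{2}$$
*In (1) we have $E_1=E_\infty$ in total degrees at most $p-2$. If $\dim X<p$, then $\mathcal X$ satisfies $(E_1)$.*

By spreading out, every clean datum in characteristic zero satisfies $(E_1)$. This gives an algebraic proof of the theorem of [ESY] for all pole orders and all rational indices.

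Write $\{x\}$ for the fractional part of $x$, and put $h^m_\lambda(\mathcal X)=\dim\operatorname{gr}_F^\lambda H_1^m(\mathcal X)$.

**Theorem 4.** *Let $\mathcal X_1,\mathcal X_2$ be clean data over $A$, with product datum $\mathcal X$. Put $K_\infty=K\otimes_B^LB/(u-1,t)$.*

*(a) The cohomology of $K_\infty$ is $H^m_\infty=\bigoplus_\alpha H^m_{d,\alpha}$, and*
$$K_\infty(\mathcal X_1)\otimes^L_{\Lambda/(t)}K_\infty(\mathcal X_2)\simeq K_\infty(\mathcal X).$$

*(b) Suppose that $A$ is a field and both factors satisfy $(E_1)$. Then $\mathcal X$ satisfies $(E_1)$, and*
$$\bigoplus_{i+j=m}H_\infty^i(\mathcal X_1)\otimes_{\Lambda/(t)}H_\infty^j(\mathcal X_2)\simeq H^m_\infty(\mathcal X).$$
*The kernel and the cokernel of the cup product*
$$\bigoplus_{i+j=m}H^i_{d,\alpha}(\mathcal X_1)\otimes_A H^j_{d,\beta}(\mathcal X_2)\longrightarrow H^m_{d,\{\alpha+\beta\}}(\mathcal X)$$
*both have dimension*
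$$\sum_{i+j=m}\ \ \sum_{\{\alpha+\lambda\}+\{\beta+\lambda'\}\ge1}h^i_\lambda(\mathcal X_1)\,h^j_{\lambda'}(\mathcal X_2).$$

The counterexample in [CY] is the case $\alpha=\beta=0$, $\lambda=\lambda'=\frac12$.

**Scope.** We treat constant coefficients, so we do not recover the results with coefficients in [Sa, Mo]. In characteristic $p$, the existence of clean compactifications of the factors is a hypothesis, and $D_V$ is part of the input. Over $\mathbb C$, Theorem 4(b) is closely related to the description of Kontsevich bundles as Deligne extensions [SY], although we know of no earlier statement of it.

## 2. The two-parameter complex

Locally, $X$ is étale over an affine space over $A$, with $D$ pulled back from a union of coordinate hyperplanes. We write $x^e$ for a local equation of $P$. Put $R=\bigoplus_{\mu\ge0}\mathcal O(\lfloor\mu P\rfloor)t^\mu$, so that $\mathcal K^i=R[u]\otimes\Omega^i(\log D)$.

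**Lemma 2.1.** *$R$ is flat over $\Lambda$.*

*Proof.* On affine space, $R$ is free over $\Lambda$ on the elements $x^at^{w(a)}$. Here $x^a$ runs over the monomials of $\mathcal O(*P)$, and $w(a)$ is the least $\mu\ge0$ with $x^a\in\mathcal O(\lfloor\mu P\rfloor)$. Étale pullback preserves flatness. ∎

Thus $K(\mathcal X)$ is represented by a bounded Čech complex of flat $B$-modules, and its derived specializations can be computed on $\mathcal K$.

The part of degree $-\lambda$ of $\mathcal K/(u-ct)$ is $F_c^\lambda$. The element $t^\epsilon$ acts as the inclusion $F_c^\lambda\subset F_c^{\lambda-\epsilon}$. So $\mathcal K/(u-ct)$ is the Rees complex of the filtration. Since $V\to X$ is affine, $\bigcup_\lambda F_c^\lambda$ computes $H_c^*(\mathcal X)$.

As a complex of $A[u,t]$-modules, $\mathcal K=\bigoplus_{\alpha\in[0,1)}t^\alpha\mathcal K_\alpha$, where
$$\mathcal K^i_\alpha=\bigoplus_{m\in\mathbb Z_{\ge0}}\Omega^i(\alpha+m)\,t^m[u].$$

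Now let $\mathcal X$ be clean. Near a point of $|P|$, the form $\theta=x^e\,df$ is part of a basis. Write $\Omega^1(\log D)=\mathcal O\theta\oplus\mathcal N$ and $\mathcal N^i=\bigwedge^i\mathcal N$. Then
$$\Omega_f^i(\alpha)=\mathcal O(\lfloor\alpha P\rfloor)\otimes\big(\theta\wedge\mathcal N^{i-1}\oplus x^e\mathcal N^i\big).\tag{3}$$
In particular $\Omega^i_f(\alpha)$ is locally free. The next lemma is a version of [ESY, Proposition 1.4.2].

**Lemma 2.2.** *For clean $\mathcal X$, the inclusion $(\Omega_f^\bullet(\alpha)[u,t],u\,d+t\,df)\subset\mathcal K_\alpha$ is a quasi-isomorphism. It remains one after any base change of $A[u,t]$.*

*Proof.* The $u$-adic filtration is finite in each degree, so we may set $u=0$. In degree $-r$ we then compare the complexes $(\Omega_f^i(\alpha))_{i\ge r}$ and $(\Omega^i(\alpha+i-r))_{i\ge r}$, both with differential $df$.

They agree away from $|P|$. Near $|P|$, in both complexes and for each $i\ge r$, the differential maps the $\mathcal N^i$-summand isomorphically onto the $\theta\wedge\mathcal N^i$-summand. In both, what remains is $\mathcal O(\lfloor\alpha P\rfloor)\,\theta\wedge\mathcal N^{r-1}$ in cohomological degree $r$.

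The last assertion holds because both complexes are bounded and flat over $A[u,t]$. ∎

Setting $u=ct$ gives quasi-isomorphisms
$$\sigma_{\ge r}(\Omega_f^\bullet(\alpha),\nabla_c)\longrightarrow F_c^{r-\alpha}\qquad(r\in\mathbb Z).\tag{4}$$
Hence $H_c^m(\mathcal X)=H^m(X,(\Omega_f^\bullet(\alpha),\nabla_c))$. This module and all the $H^m(X,F_c^\lambda)$ are finitely generated over $A$.

## 3. The Künneth formula for complexes

Put $Y=X_1\times_AX_2$, with the product boundary. We keep the names $P_1,P_2$ for the pullbacks of these divisors to $Y$ and to its blow-ups. The following construction is that of [CY, §3.1].

**Lemma 3.1.** *There is a composite $\pi:X\to Y$ of blow-ups along intersections of two boundary components, which is an isomorphism over $V_1\times V_2$, such that locally on $X$ either $P_1\ge P_2$ or $P_2\ge P_1$.*

*Proof.* Let $\delta_i$ be the coefficient of the boundary component $D_i$ in $P_1-P_2$. Suppose that the minimum $\delta$ of $\delta_i\delta_j$, over pairs of components that meet, is negative. Blow up $D_i\cap D_j$ for a pair attaining it. This centre lies in $|P_1|\cap|P_2|$. The transforms of $D_i$ and $D_j$ are disjoint, and the exceptional divisor has coefficient $\delta_i+\delta_j$.

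If the transform of $D_l$ meets the exceptional divisor, then $\delta_l(\delta_i+\delta_j)>\delta$. For $l=i,j$ this holds because $\delta_l^2>0$. Otherwise $D_l$ meets both $D_i$ and $D_j$. Then $\delta_l\delta_i$ and $\delta_l\delta_j$ are at least $\delta$, and either one is positive or both vanish.

So fewer pairs attain $\delta$, and no smaller value appears. The process therefore terminates. ∎

Let $D$ be the total boundary of $X$, and put $P=\max(P_1,P_2)$ and $f=f_1+f_2$. We call $\mathcal X=(X,D,P,f)$ a *product datum*.

The bundle $\Omega^1_X(\log D)$ is the direct sum of the pullbacks of the logarithmic cotangent bundles of the factors. Where $P=P_1$, the first component of $df\in\Omega^1_X(\log D)(P)$ is the pullback of $df_1$, and similarly where $P=P_2$. Hence *$\mathcal X$ is clean if both factors are.*

Multiplicities divisible by $p$ arise naturally here. For $x^2+y^5$ in characteristic $3$, the construction produces a pole of order $6$.

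**Lemma 3.2.** *Multiplication induces an isomorphism $R_1\boxtimes_\Lambda R_2\simeq R\pi_*R$.*

*Proof.* First, for any $\mathbb Q$-divisor $\Delta$ supported on the boundary of $Y$,
$$R\pi_*\mathcal O_X(\lfloor\pi^*\Delta\rfloor)=\mathcal O_Y(\lfloor\Delta\rfloor)\tag{5}$$
(compare [CY, §3.2] and [Ko]). It suffices to treat one blow-up, with exceptional divisor $Z$. Then $\lfloor\pi^*\Delta\rfloor-\pi^*\lfloor\Delta\rfloor$ is $0$ or $Z$. We have $R\pi_*\mathcal O=\mathcal O$. Also $R\pi_*\mathcal O_Z(Z)=0$, since $\mathcal O_Z(Z)$ has degree $-1$ on the fibres of a $\mathbb P^1$-bundle. The projection formula gives (5).

Fix $\mu\ge0$. For rational $\gamma\in[0,\mu]$ and $S\in\{X,Y\}$, put
$$L^S_\gamma=\mathcal O_S(\lfloor\gamma P_1+(\mu-\gamma)P_2\rfloor).$$
By Lemma 3.1, $\sum_\gamma L^X_\gamma=\mathcal O_X(\lfloor\mu P\rfloor)$. By Lemma 2.1, $R_1\boxtimes_\Lambda R_2$ has no $t$-torsion, so it embeds in its localization $\mathcal O_Y(*(P_1+P_2))[t^{\mathbb Q}]$. Its part of degree $\mu$ is therefore $\sum_\gamma L^Y_\gamma$. We must show that $R\pi_*\sum L^X_\gamma=\sum L^Y_\gamma$.

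Choose rational numbers $0=\gamma_0<\dots<\gamma_r=\mu$ that include every point at which a non-constant coefficient of $\gamma P_1+(\mu-\gamma)P_2$ on $X$ is an integer. Let $\gamma_i'$ be the midpoint of $[\gamma_{i-1},\gamma_i]$. Then $L^S_{\gamma_i'}\subset L^S_{\gamma_{i-1}}\cap L^S_{\gamma_i}$. The differences of these inclusions give a complex
$$0\to\bigoplus_{i=1}^rL^S_{\gamma'_i}\to\bigoplus_{i=0}^rL^S_{\gamma_i}\to\sum_\gamma L^S_\gamma\to0.\tag{6}$$

This complex is exact. Indeed, we may check this on affine space, one monomial at a time. The set of $\gamma$ for which a given monomial lies in $L_\gamma^S$ is empty or an interval $[\gamma_i,\gamma_j]$. The corresponding summand of (6) is zero or the augmented chain complex of that subdivided interval.

By (5), $R\pi_*$ carries the first two terms of (6) for $X$ to those for $Y$. It therefore does the same for the third. ∎

**Proof of Theorem 2.** The wedge product is a map of complexes $\mathcal K(\mathcal X_1)\boxtimes_B\mathcal K(\mathcal X_2)\to\pi_*\mathcal K(\mathcal X)$. By Lemma 3.2 and the projection formula, it is an isomorphism, and the terms of $\mathcal K(\mathcal X)$ have no higher direct images.

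Compute the cohomology of the source by the double Čech complex attached to finite affine covers of $X_1$ and $X_2$. This is the tensor product over $B$ of the two Čech complexes. By Lemma 2.1, it is their derived tensor product. ∎

**Corollary 3.3.** *Over a field $k$, the cup product of Theorem 1(b) is a filtered isomorphism whenever $\mathcal X$ is a product datum, even if the factors are not clean.*

*Proof.* Let $N$ be divisible by all nonzero multiplicities of $P_1$ and $P_2$ on $X_1$ and $X_2$, and put $s=t^{1/N}$. Let $C_i$ be the Čech complex of $\mathcal K(\mathcal X_i)/(u-ct)$. Since $\lfloor\mu P_i\rfloor$ depends only on $\lfloor N\mu\rfloor$, the complex $C_i$ is obtained by the flat extension $k[s]\to\Lambda$ from a complex of graded $k[s]$-modules. These modules are torsion-free with degrees bounded below, hence free.

The Künneth sequence for complexes of free modules over a principal ideal domain splits, and its Tor term is torsion. So
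$$\bigoplus_{i+j=m}H^i(C_1)\otimes_\Lambda H^j(C_2)\to H^m(C_1\otimes_\Lambda C_2)$$
becomes an isomorphism after dividing each side by its torsion submodule.

By Theorem 2, the target is $\bigoplus_\lambda H^m(X,F_c^\lambda)$. Its torsion-free quotient is its image after inverting $t$, namely the Rees module $\bigoplus_\lambda F^\lambda H_c^m(\mathcal X)$. In the same way, the torsion-free quotient of the source is the Rees module of the tensor product filtration. ∎

## 4. Independence of the compactification

The known proofs over $\mathbb C$ compare compactifications by blow-ups [Yu, CY]. We use duality on the graph of a rational map instead, in the spirit of Chatzistamatiou and Rülling [CR].

**Proposition 4.1.** *Let $\mathcal X,\mathcal X'$ be clean data over a field $k$. Let $g:V'\to V$ be a morphism with $g^{-1}(D_V)\subset D'_{V'}$ as sets and $f'=f\circ g$. Then $g^*F^\lambda H^m_c(\mathcal X)\subset F^\lambda H_c^m(\mathcal X')$.*

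Applying this to the identity, in both directions, gives Theorem 1(a). Theorem 1(b) then follows from §3.

*Proof.* Suppose first that $k$ has characteristic $p$. We may assume that $k$ is algebraically closed and that $X'$ is connected, of dimension $n$. Write $\lambda=r-\alpha$ with $r\in\mathbb Z$ and $\alpha\in[0,1)$.

Let $\Gamma$ be the normalization of the closure of the graph of $g$, with projections $\pi:\Gamma\to X'$ and $q:\Gamma\to X$. The map $\pi$ is an isomorphism over $V'$. Let $\omega_\Gamma$ be the canonical sheaf of $\Gamma$, which consists of the rational $n$-forms that are regular in codimension one.

By (3), the wedge product $\Omega^i_{f'}(0)\times\Omega^{n-i}_{f'}(0)\to\omega_{X'}(D'-P')$ is a perfect pairing. Therefore
$$\mathcal D^i:=\mathcal Hom(\Omega^i_{f'}(\alpha),\omega_{X'})=\Omega^{n-i}_{f'}(0)\otimes\mathcal O(P'-D'-\lfloor\alpha P'\rfloor).$$

*Step 1. If $\omega$ and $\eta$ are local sections of $\Omega_f^i(\alpha)$ and $\mathcal D^i$, then $q^*\omega\wedge\pi^*\eta$ is a section of $\omega_\Gamma$.*

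This is clear over $V'$. Let $v$ be a codimension-one point outside $V'$, with uniformizer $\varpi$. The variety $\Gamma$ is smooth at $v$. For a rational form $\xi$, let $v(\xi)$ be the largest $l$ such that $\varpi^{-l}\xi$ is logarithmic at $v$. We omit pullback symbols, and write $v(\Delta)$ for the multiplicity of the pullback of a $\mathbb Q$-divisor $\Delta$.

Logarithmic forms on $X$ or $X'$ have $v\ge0$. An $n$-form is regular at $v$ exactly when it has $v>0$.

Put $\rho=\max(0,-v(df))$. Since $x^e\,df$ is logarithmic, $\rho\le v(P)$. Likewise $\rho\le v(P')$. Checking on the generators in (3), we find that each section $\omega$ of $\Omega^i_f(0)$ satisfies
$$v(\omega)\ge v(P)-\rho,\qquad v(df\wedge\omega)\ge v(P)-\rho.$$
(If $q(v)\notin|P|$, both bounds are zero and hold trivially.) The same bounds hold for a section $\eta$ of $\Omega_{f'}^{n-i}(0)$, with $P'$ in place of $P$. We claim that
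$$v(\omega\wedge\eta)\ge v(P)+v(P')-\rho.\tag{7}$$

This is immediate if $\rho=0$. Otherwise $\xi=\varpi^\rho df$ is part of a basis of the logarithmic $1$-forms at $v$. In this basis write $\omega=\xi\wedge\omega_1+\omega_2$ and $\eta=\xi\wedge\eta_1+\eta_2$, where the $\omega_j,\eta_j$ do not involve $\xi$. Then $v(\omega_1)\ge v(P)-\rho$ and $v(\omega_2)\ge v(P)$, and similarly for $\eta$. Since $\omega_2\wedge\eta_2=0$ in top degree, (7) follows.

The right side of (7) is at least $\max(v(P),v(P'))\ge\alpha v(P)+(1-\alpha)v(P')$. So for sections of $\Omega^i_f(\alpha)$ and $\mathcal D^i$ we obtain
$$\begin{aligned}v(\omega\wedge\eta)&\ge\alpha v(P)+(1-\alpha)v(P')-v(\lfloor\alpha P\rfloor)-v(P'-D'-\lfloor\alpha P'\rfloor)\\&\ge v(D'+\lfloor\alpha P'\rfloor-\alpha P').\end{aligned}$$
The last divisor has positive coefficient along every component of $D'$, and $\pi(v)\in D'$. Thus $v(\omega\wedge\eta)>0$, which proves Step 1.

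*Step 2. The comparison map.* Put
$$\mathcal E=\mathrm{Fr}_*\sigma_{\ge r}(\Omega_f^\bullet(\alpha),\nabla_c),$$
and define $\mathcal E'$ on $X'$ in the same way. These are complexes of vector bundles with $\mathcal O$-linear differentials. Pullback of forms is a chain map $g^*\mathcal E\to\mathcal E'|_{V'}$.

Duality for Frobenius identifies $\mathcal Hom(\mathcal E'^i,\omega_{X'})$ with $\mathrm{Fr}_*\mathcal D^i$ for $i\ge r$. The pairing is $(\omega,\eta)\mapsto C(\omega\wedge\eta)$, where $C$ is the Cartier operator on top forms. The operator $C$ preserves regularity at smooth points. By Step 1, pullback of forms therefore extends to a map
$$q^*\mathcal E\longrightarrow\pi^*(\mathcal E'\otimes\omega_{X'}^{-1})\otimes\omega_\Gamma .$$
It is a chain map because it is one generically and the target is torsion-free.

Apply $R\pi_*$, the projection formula, and the Grothendieck trace $R\pi_*\omega_\Gamma\to\omega_{X'}$, which is the identity over $V'$. We get a morphism $R\pi_*q^*\mathcal E\to\mathcal E'$ that restricts over $V'$ to pullback of forms. Hence the composite
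$$H^m(X,\mathcal E)\to H^m(\Gamma,q^*\mathcal E)\to H^m(X',\mathcal E')$$
is compatible with $g^*:H_c^m(\mathcal X)\to H_c^m(\mathcal X')$. By (4), this proves the proposition in characteristic $p$.

*Step 3. Characteristic zero.* Spread out the clean data, $g$ and $c$ over a finitely generated subring $A\subset k$. We must show that the map
$$H^m(X,F_c^\lambda)\to H_c^m(\mathcal X')/F^\lambda$$
vanishes. By (4), all the modules involved are finitely generated. After localizing $A$, they are free in every degree and commute with base change. The map then vanishes at every closed point by Step 2. Since $A$ is a reduced Jacobson ring, the map is zero. ∎

## 5. The decomposition in characteristic $p$

We prove (2). Frobenius divides the index of a fractional divisor by $p$, as in Hara's form of the Cartier isomorphism [Ha]. The new point is to treat all $p$ indices
$$\alpha_j=(\beta+j)/p,\qquad 0\le j<p,$$
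together, by working modulo $t^p$. By Lemma 2.2, we may replace the complex on the right of (2) by
$$Q=\mathcal K_\beta/(u-1,t^p)=\bigoplus_{m\ge0}t^m\,\Omega^\bullet(\beta+m)/\Omega^\bullet(\beta+m-p),$$
with differential $d+t\,df$.

### 5.1. A truncated exponential

Put $E(T)=\sum_{m<p}(-T)^m/m!$. Then $E'+E=-T^{p-1}$. Define
$$L_j=\{\omega\in\Omega^\bullet(\beta+j):f^{p-1}df\wedge\omega\in\Omega^\bullet(\beta+j)\}.$$
This is an $\mathcal O_X$-submodule stable under $d$. Define $\varepsilon_j:(L_j,d)\to Q$ by $\varepsilon_j(\omega)=t^jE(tf)\,\omega$. It is a chain map, because
$$(d+t\,df)\big(t^jE(tf)\omega\big)-t^jE(tf)\,d\omega=-t^{j+p}f^{p-1}df\wedge\omega,$$
and the right side is zero in $Q$.

### 5.2. Frobenius lifts

Tildes denote the given lifts to $W_2(k)$. We use the following facts from [DI, §2 and §4.2].

- Locally, Frobenius has lifts $\varphi$ with $\varphi^*\tilde D_i=p\tilde D_i$. They form a torsor under $\mathcal Hom(\mathrm{Fr}^*\Omega^1(\log D),\mathcal O)$. The difference of two lifts is given by $h(dg)=(\varphi'^*\tilde g-\varphi^*\tilde g)/p$.
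- The map $\zeta_\varphi=\varphi^*/p$ is $p$-linear from $\Omega^1(\log D)$ to closed logarithmic forms, and $\zeta_{\varphi'}-\zeta_\varphi=d\circ h$.
- The map $\bigwedge^i\zeta_\varphi$ induces the Cartier isomorphism $\Omega^i(\log D)\simeq\mathcal H^i(\mathrm{Fr}_*\Omega^\bullet(\log D))$.

Call a local lift $(U,\varphi)$ *adapted* if $U\cap|P|=\emptyset$ or $\varphi^*\tilde f=\tilde f^p$. Lifts compatible with $f$ are also the basis of Kontsevich's argument for reduced $P$.

Adapted lifts exist near every point of $|P|$. Indeed, any lift satisfies $\varphi^*\tilde f=\tilde f^p+p\delta$ with $\delta\in\mathcal O(pP)$. Since $\theta$ is part of a basis, there is an $h$ with $h(\theta)=-x^{pe}\delta$, that is, $h(df)=-\delta$. Changing $\varphi$ by $h$ gives an adapted lift.

Choose a finite cover by adapted lifts $(U_a,\varphi_a)$. With the usual signs, $\Phi(\eta)=(\zeta_a(\eta),h_{ab}(\eta))$ is a cocycle of total degree one in the sheaf Čech complex $\check C(\Omega^\bullet(\log D))$. As in [DI], let $\Phi^0$ be Frobenius, and for $0<i<p$ put
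$$\Phi^i(\eta_1\wedge\dots\wedge\eta_i)=\frac1{i!}\sum_{\sigma\in S_i}\operatorname{sgn}(\sigma)\,\Phi(\eta_{\sigma(1)})\cup\dots\cup\Phi(\eta_{\sigma(i)}).$$
This map is $p$-linear and takes values in cocycles. Since $p\lfloor\alpha_jP\rfloor\le\lfloor(\beta+j)P\rfloor$, it extends to a map $\Omega^i(\alpha_j)\to\check C(\Omega^\bullet(\beta+j))$.

We claim that *$\Phi^i$ sends $\Omega_f^i(\alpha_j)$ into $\check C(L_j)$.* There is nothing to check on an intersection of charts disjoint from $|P|$. On any other intersection, all the lifts involved satisfy $\varphi_a^*\tilde f=\tilde f^p$. Thus
$$\zeta_a(\theta)=x^{pe}f^{p-1}df,\qquad h_{ab}(\theta)=0.$$
Consider the two summands in (3). The image of the first is killed by $df\wedge$. The image of the second lies in $x^{pe}\Omega^\bullet(\beta+j)$, and $x^{pe}f^{p-1}df$ is logarithmic. This proves the claim.

The maps $\varepsilon_j\Phi^i$ therefore define a morphism in $D(\mathcal O_X)$
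$$\bigoplus_{j}\bigoplus_{i<p}\Omega^i_f(\alpha_j)[-i]\longrightarrow\mathrm{Fr}_*\check C(Q)\simeq\mathrm{Fr}_*Q.$$
Over $U_a$, it induces on cohomology sheaves the map
$$\Psi:\bigoplus_j\Omega_f^i(\alpha_j)\to\mathcal H^i(\mathrm{Fr}_*Q),\qquad(\eta_j)\mapsto\sum_jt^jE(tf)\,\big(\textstyle\bigwedge^i\zeta_a\big)(\eta_j).$$
For $i<p$, the map $\Psi$ does not depend on the adapted lift, since any two lifts can be included in one cover. The same holds on étale neighbourhoods. It remains to show that $\Psi$ is bijective.

### 5.3. Reduction to two models

Away from $|P|$, the map $\sum_j\varepsilon_j$ is an isomorphism of complexes, because $E(tf)$ is a unit modulo $t^p$. There the assertion is the Cartier isomorphism.

We may assume that $k$ is algebraically closed. At a closed point of $|P|$, write $\tilde f=\tilde g/\tilde x^e$, so that $\theta=dg-g\sum e_i\,d\log x_i$.

If $g$ is a unit and some $e_i$ at this point is prime to $p$, absorb an $e_i$-th root of $\tilde g$ into $\tilde x_i$ on an étale neighbourhood. Otherwise $\theta$ and $dg$ have the same value at the point. Cleanness then says that $\tilde g$ can be taken as a further coordinate $z$, independent of the boundary coordinates.

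The functor $\mathrm{Fr}_*$ commutes with étale base change. So we are reduced to affine space, with
$$\text{(I)}\quad f=x^{-e},\ \ e\not\equiv0\bmod p,\qquad\text{or}\qquad\text{(II)}\quad f=zx^{-e},$$
and with the lift that raises every coordinate to the $p$-th power.

The formula for $\Psi$ makes sense for all $i$, and we prove bijectivity for all $i$. Coordinates that do not occur in $f$ split off as a tensor factor, on which $\Psi$ is the Cartier isomorphism. We may therefore assume that the boundary coordinates are $x_1,\dots,x_r$ and that all $e_i>0$.

Let $W$ be the $k$-span of the $d\log x_i$. For $a\in\mathbb Z^r$, put
$$\bar a=\sum a_i\,d\log x_i\in W,\qquad\nu(a)=\min_i a_i/e_i.$$
Then $x^a\in\mathcal O(\lfloor\mu P\rfloor)$ exactly when $\nu(a)+\mu\ge0$.

### 5.4. Model (I)

Put $T=tf$. For $\xi\in\bigwedge W$ and $m\ge0$, the element $x^aT^m\xi$ lies in $t^m\Omega^\bullet(\beta+m)$ exactly when $\nu(a)+\beta\ge0$. It is zero in $Q$ exactly when $m\ge p$ and $\nu(a)+\beta\ge p$. So $Q$ is a direct sum over $a$, and the differential on the summand indexed by $a$ is
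$$\bar a\wedge{}-(T\partial_T+T)\,\bar e\wedge{}.$$

If $\bar a\notin k\bar e$, choose a linear form on $W$ equal to $1$ on $\bar a$ and $0$ on $\bar e$. Contraction with it shows that the summand is acyclic.

Otherwise $a=pb+je$, for unique $b\in\mathbb Z^r$ and $0\le j<p$. Put $w=\nu(b)+\alpha_j$, so that $\nu(a)+\beta=pw$. The differential is $-S_j\,\bar e\wedge$, where $S_j=T\partial_T+T-j$. The map $\Psi$ sends $x^b\xi\in\Omega_f^\bullet(\alpha_j)$ to $x^aT^jE(T)\xi$. There are three cases.

- If $w<0$, both sides are zero.
- If $0\le w<1$, the source is $x^b\,\bar e\wedge\bigwedge W$, and the summand of $Q$ is $x^ak[T]\otimes\bigwedge W$. On $k[T]$ the operator $S_j$ raises degrees by exactly one. So it is injective, and its cokernel has basis $1$. In the cokernel $T^{m+1}=(j-m)T^m$, hence $T^jE(T)=j!\ne0$.
- If $w\ge1$, the source is $x^b\bigwedge W$, and the summand is $x^a\,k[T]/(T^p)\otimes\bigwedge W$. Here $S_j$ is triangular with the distinct eigenvalues $m-j$, $0\le m<p$, and it kills $T^jE(T)$. So this element is a basis of both its kernel and its cokernel.

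The cohomology of the summand is
$$\big(\ker S_j\otimes\textstyle\bigwedge(W/k\bar e)\big)\oplus\big(\operatorname{coker}S_j\otimes\bar e\wedge\bigwedge W\big).$$
Thus $\Psi$ is bijective in each case.

### 5.5. Model (II)

Use $y=f$ as a coordinate in place of $z=x^ey$. Then $\theta=x^e\,dy$. For $\xi\in\bigwedge W$, the forms $x^ay^l\xi$ ($l\ge0$) and $x^ay^{l-1}dy\wedge\xi$ ($l\ge1$) lie in $\Omega^\bullet(\mu)$, for $\mu\ge0$, exactly when $l\le\nu(a)+\mu$. These forms span $\Omega^\bullet(\mu)$.

Let $G=(\Omega^\bullet_{k[y]}[t],d+t\,dy)$. Give $y$ and $dy$ weight $1$, and give $t$ weight $-1$. Then $Q$ is the direct sum, over $a\in\mathbb Z^r$ and $q\in\mathbb Z$, of the complexes
$$x^aG_{a,q}\otimes(\textstyle\bigwedge W,\bar a\wedge),\qquad G_{a,q}=\begin{cases}0,&\nu(a)+\beta-q<0,\\ G_q,&0\le\nu(a)+\beta-q<p,\\ (G/t^pG)_q,&p\le\nu(a)+\beta-q.\end{cases}$$

Such a summand is acyclic unless $a=pb$. In that case write $q=pl-j$ with $0\le j<p$. Put $w=\nu(b)+\alpha_j-l$, so that $\nu(a)+\beta-q=pw$.

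By (3), the corresponding part of $\Omega^\bullet_f(\alpha_j)$ is $x^b\bigwedge W$ tensored with the span of
$$y^l\quad(\text{if }l\ge0,\ w\ge1),\qquad y^{l-1}dy\quad(\text{if }l\ge1,\ w\ge0).$$
On these two generators, $\Psi$ gives
$$t^jE(ty)\,y^{pl},\qquad t^jE(ty)\,y^{pl-1}dy.\tag{8}$$
Again there are three cases.

- If $w<0$, both sides are zero.
- If $w\ge1$, note that multiplication by $E(ty)$ identifies $(\Omega^\bullet_{k[y]},d)\otimes k[t]/(t^p)$ with $G/t^pG$. By the Cartier isomorphism for $k[y]$, the elements (8) that occur form a basis of the cohomology in weight $q$.
- If $0\le w<1$, note that $H^0(G)=0$ and that $t^mg(y)\,dy\mapsto(-\partial_y)^mg\,dy$ identifies $H^1(G)$ with $k[y]\,dy$. So $H^1(G_q)$ has dimension one if $l\ge1$, and is zero otherwise. For $l\ge1$, the second element of (8) maps to $j!\,y^{q-1}dy\ne0$. Indeed, $\partial_y^{j+m}y^{pl-1+m}=0$ for $m\ge1$, because its coefficient contains the factor $pl$.

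Thus $\Psi$ is bijective, and (2) is proved. ∎

## 6. Degeneration

Let $\mathcal X$ be clean over a field $k$. Let $M_\beta$ be a minimal complex of finite graded free $k[u,t]$-modules representing
$$R\Gamma\big(X,(\Omega_f^\bullet(\beta)[u,t],\,u\,d+t\,df)\big).$$
Reducing modulo $(u,t)$ shows that
$$M_\beta^m\simeq\bigoplus_{i+j=m}H^j(X,\Omega_f^i(\beta))\otimes k[u,t],$$
where the $i$-th summand is generated in degree $-i$.

The module $H^m(M_\beta)$ is a subquotient both of $M^m_\beta$ and of the part of total degree $m$ of $E_1$. These two have the same Hilbert function. Hence $E_1=E_\infty$ in total degree $m$ if and only if the differentials into and out of $M_\beta^m$ vanish. In particular, *$(E_1)$ holds if and only if all the modules $H^m(M_\beta)$ are free.*

In that case the dimension of $H^m(X,(\Omega^\bullet_f(\beta),a\,d+b\,df))$ is independent of $(a,b)\in k^2$, so each specialized spectral sequence degenerates. Together with (4), this gives the consequences of $(E_1)$ stated in §1.3.

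**End of the proof of Theorem 3.** Fix $m$, and suppose that $m\le p-2$ or $\dim X<p$. Let $h(\beta)$ be the rank of $M_\beta^m$. By (2),
$$\sum_{j=0}^{p-1}h\Big(\frac{\beta+j}{p}\Big)=\dim H^m\big(M_\beta/(u-1,t^p)\big)\le p\,h(\beta).\tag{9}$$

The number $h(\beta)$ depends only on $\lfloor\beta P\rfloor$. So both ends of (9) are right-continuous step functions of $\beta\in[0,1)$ with rational break points. Both have integral $p\int_0^1h$. Hence equality holds in (9) for every $\beta$.

It follows that the differentials into and out of $M^m_\beta$ vanish modulo $(u-1,t^p)$. Their matrix entries are homogeneous polynomials in $u,t$ of degree at most $\min(\dim X,m+1)<p$. Such a polynomial lies in $(u-1,t^p)$ only if it is zero. So these differentials vanish. ∎

**Characteristic zero.** Spread out a clean datum over a domain $A$ that is smooth over $\mathbb Z$ and in which $(\dim X)!$ is invertible. Its closed fibres lift to $W_2$. Only finitely many sheaves $\Omega^i_f(\alpha)$ occur, so after localizing $A$ we may assume that all their cohomology modules are free.

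By induction on $r$, the differential $d_r$ of (1) over $A$ is a map of free $A[u,t]$-modules that commutes with base change. By Theorem 3 it vanishes over every closed point of $\operatorname{Spec}A$, so it is zero. Thus $(E_1)$ holds in characteristic zero.

## 7. The formula at infinity

**Proof of Theorem 4.** (a) By Lemma 2.2, the complex $\mathcal K/(u-1,t)$ is quasi-isomorphic to $\bigoplus_\alpha t^\alpha(\Omega_f^\bullet(\alpha),d)$. This identifies the cohomology of $K_\infty$, with $H^m_{d,\alpha}$ as the part of degree $\alpha$ modulo $\mathbb Z$. The Künneth isomorphism is the base change of Theorem 2 to $B/(u-1,t)=\Lambda/(t)$.

It is induced by the wedge product of forms, and it defines the cup products in (b). For $\alpha=\beta=0$ this is the cup product of [CY, §4].

(b) Write $k=A$, and choose $N$ and $s=t^{1/N}$ as in Corollary 3.3. For either factor, $H^m(K(\mathcal X_i))$ is the extension to $B$ of the graded $k[u,s]$-module
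$$\bigoplus_{\alpha\in\frac1N\mathbb Z\cap[0,1)}t^\alpha H^m(M_\alpha).$$
By $(E_1)$, this module is finite free over $k[u,t]$. So $(u,s^N)$ is a regular sequence on it, unless it is zero. By the graded Auslander–Buchsbaum formula, it is free over $k[u,s]$.

Thus $H^*(K(\mathcal X_i))$ is graded free over $B$, and its formation commutes with every base change. Setting $u=t$ shows that a homogeneous basis of $H^m(K(\mathcal X_i))$ has exactly $h_\lambda^m(\mathcal X_i)$ elements of degree $-\lambda$.

By Theorem 2, $H^*(K(\mathcal X))$ is free over $B$ on the products $v\otimes v'$ of basis elements. Since $B$ is free over $k[u,t]$, the criterion of §6 shows that $\mathcal X$ satisfies $(E_1)$. Base change to $\Lambda/(t)$ gives the formula for $H_\infty^*$.

Finally, let $v$ and $v'$ have degrees $-\lambda$ and $-\lambda'$. The elements $t^{\{\alpha+\lambda\}}v$ form a $k$-basis of $H^*_{d,\alpha}(\mathcal X_1)$. The analogous statement holds for $\mathcal X_2$ and for $\mathcal X$. The cup product is
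$$t^{\{\alpha+\lambda\}}v\ \otimes\ t^{\{\beta+\lambda'\}}v'\ \longmapsto\ t^{\{\alpha+\lambda\}+\{\beta+\lambda'\}}\,(v\otimes v').$$
If the exponent is less than $1$, the image is the basis element of $H^*_{d,\{\alpha+\beta\}}(\mathcal X)$ indexed by $(v,v')$. Otherwise the image is zero. Counting the pairs of the second kind gives the dimensions of the kernel and the cokernel. ∎
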